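\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Homogeneity of Cantor cubes: a short proof]
{A short proof of the homogeneity theorem for Cantor cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shchepin and Valov proved that homeomorphisms between closed negligible subsets of the Cantor cube $D^\tau$ extend to the whole cube. We give a short elementary proof, in which each of the two sets is moved into a face of the cube and Klee's trick is applied.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Knaster and Reichbach \cite{kr}, \textit{every homeomorphism between closed nowhere dense subsets of the Cantor set is the restriction of an autohomeomorphism of the Cantor set}.

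For non-metrizable spaces nowhere density is too weak a hypothesis, and Shchepin and Valov \cite{sv} found its proper replacement. A subset of a space of weight $\tau$ is {\em negligible} if no non-empty intersection of fewer than $\tau$ open sets lies inside it. Recall that a compactum $X$ is an $\mathrm{AE}(0)$ if every map into $X$ from a closed subset of a zero-dimensional compactum extends over that compactum. The main result of \cite{sv} reads as follows.

\begin{thm}\label{general}
Suppose $X$ and $Y$ are zero-dimensional $\mathrm{AE}(0)$ compacta of equal weight, all of whose points are negligible. Then each homeomorphism from a closed negligible set $P\subset X$ onto a closed negligible set $K\subset Y$ extends to a homeomorphism of $X$ onto $Y$.
\end{thm}

The finite case being trivial, we assume that the weight $\tau$ is infinite. Shchepin's characterization of Cantor cubes \cite{sc} states that \textit{a zero-dimensional $\mathrm{AE}(0)$ compactum of weight $\tau$, all of whose points have character $\tau$, is homeomorphic to $D^\tau$}. Negligible points have character $\tau$, so this applies to $X$ and $Y$. Thus, exactly as in \cite{sv}, the statement to be proved is the following one.

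\begin{thm}\label{cube}
Every homeomorphism $f:P\to K$ between closed negligible subsets of $D^\tau$ extends to an autohomeomorphism of $D^\tau$.
\end{thm}

A non-empty intersection of fewer than $\tau$ open subsets of $D^\tau$ contains a copy of $D^\tau$. Hence sets of smaller weight are negligible, and we recover \cite[Corollary 1.3]{sv}.

\begin{cor}
Homeomorphisms between closed subsets of $D^\tau$ of weight less than $\tau$ extend to autohomeomorphisms of $D^\tau$.
\end{cor}

In \cite{sv} the extension is built along an inverse system adapted to $f$. This requires a lemma on $\pi$-characters and irreducible maps, the Knaster--Reichbach theorem in the fibers, Michael's selection theorem, and an extension theorem for maps into homeomorphism groups. That technique is developed further in \cite{sv2} and \cite{ksv}. The proof of Theorem \ref{cube} given here needs none of these tools and treats all infinite $\tau$ alike, so it also reproves the Knaster--Reichbach theorem. We first move each of $P$ and $K$ into a face of the cube, without reference to $f$ (Proposition \ref{face}). After that, $f$ is extended by a composition of two shears.

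This plan is borrowed from infinite-dimensional topology. The two shears are Klee's trick \cite{kl}, and Proposition \ref{face} is the counterpart of Anderson's theorem \cite{an} on the infinite deficiency of $Z$-sets. For extension theorems in Tychonoff cubes, see Mednikov \cite{me} and Chigogidze \cite{ch}. The closest result to Proposition \ref{face} is due to \'Sliwa \cite[Proposition 4.1]{sl}. In work on condensations he proves a parametric statement which includes the case $\tau=\aleph_1$, and the recoding of countable blocks that ends our proof appears there. He obtains the blocks from a reflection lemma. We obtain them, for every $\tau$, from compactness and a triangular change of coordinates.

Triangular maps also give a short derivation of the more general Theorem 4.1 of \cite{sv}, which is Theorem \ref{lambda} below. (Statement numbers in \cite{sv} refer to the arXiv version.)

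\section{Preliminary facts}

Maps are continuous, homeomorphisms are onto, and $\tau,\lambda$ are infinite cardinals, identified with initial ordinals. We regard $D=\{0,1\}$ as the group of order two, so that $D^A$ is a compact group in which $x+x=0$. For $B\subset A$, the projections to $D^B$ of a point $x$ and of a set $P$ are written $x_B$ and $P_B$. The Cantor set is denoted by $\mathfrak C$. Two standard facts will be used.

\begin{itemize}
\item[(a)] If $P\subset D^A$ is closed, then each map $P\to D$ depends on finitely many coordinates and extends over $D^A$. Indeed, by compactness, a clopen subset of $P$ is the trace of a finite union of basic clopen sets. Working coordinatewise, we see that each map $P\to D^B$ extends over $D^A$.
\item[(b)] Every non-empty clopen subset of $\mathfrak C$ is homeomorphic to $\mathfrak C$, see \cite[Theorem 7.4]{ke}.
\end{itemize}

Let $\{E(\alpha):\alpha<\gamma\}$ be a partition of $A$ indexed by an ordinal, with empty members allowed, and put $A(\alpha)=\bigcup_{\beta<\alpha}E(\beta)$. Call a map $h:D^A\to D^A$ {\em triangular} if for all $\alpha<\gamma$ and $z\in D^{A(\alpha)}$ there is a bijection $\sigma_{\alpha,z}$ of $D^{E(\alpha)}$ such that
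$$h(x)_{E(\alpha)}=\sigma_{\alpha,z}(x_{E(\alpha)})\quad\text{whenever }x_{A(\alpha)}=z.$$

\begin{lem}\label{tri}
Every triangular map is a homeomorphism.
\end{lem}
\begin{proof}
The equation $h(x)=y$ says that $x_{E(\alpha)}=\sigma_{\alpha,x_{A(\alpha)}}^{-1}(y_{E(\alpha)})$ for all $\alpha$. This is a recursive definition of $x$, so it has exactly one solution. Thus $h$ is a continuous bijection of a compactum.
\end{proof}

The hypothesis of negligibility enters only through the next lemma.

\begin{lem}\label{graph}
Let $|A|=\tau$, let $P\subset D^A$ be closed and negligible, and let $C\subset A$ with $|C|<\tau$. Then there are a finite set $E\subset A\setminus C$, containing any prescribed element of $A\setminus C$, and a map $\varphi:D^C\to D^E$ such that $x_E\neq\varphi(x_C)$ for all $x\in P$.
\end{lem}
\begin{proof}
Each fiber $\{z\}\times D^{A\setminus C}$ is an intersection of fewer than $\tau$ open sets. So it contains a point outside $P$, and hence meets a basic clopen set that misses $P$. By compactness, there are a finite clopen cover $\{U_i\}$ of $D^C$ and non-empty basic clopen sets $V_i\subset D^{A\setminus C}$ with $(U_i\times V_i)\cap P=\varnothing$. Shrinking the $U_i$, we make them disjoint.

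Let $E$ consist of the prescribed element and the coordinates on which the $V_i$ depend, and let $\varphi$ be constant on each $U_i$, with value in $(V_i)_E$. If $x_E=\varphi(x_C)$, then $x$ lies in some $U_i\times V_i$, and so $x\notin P$.
\end{proof}

\section{Negligible sets in product spaces}

In this section we show that, after a change of coordinates, $\tau$ many coordinates vanish on a given closed negligible set.

\begin{pro}\label{face}
For every closed negligible set $P\subset D^\tau$ there is a homeomorphism $u:D^\tau\to D^\tau\times D^\tau$ with $u(P)\subset D^\tau\times\{0\}$.
\end{pro}
\begin{proof}
Let $A=\tau$. We choose finite sets $E(\alpha)\subset A$, $\alpha<\tau$, by recursion. At stage $\alpha$ the set $A(\alpha)=\bigcup_{\beta<\alpha}E(\beta)$ is a union of fewer than $\tau$ finite sets, so $|A(\alpha)|<\tau$. Lemma \ref{graph} gives a finite set $E(\alpha)\subset A\setminus A(\alpha)$, containing the least element of $A\setminus A(\alpha)$, and a map $\varphi_\alpha:D^{A(\alpha)}\to D^{E(\alpha)}$ such that $x_{E(\alpha)}\neq\varphi_\alpha(x_{A(\alpha)})$ for all $x\in P$. By induction $\alpha\in A(\alpha+1)$, so the non-empty sets $E(\alpha)$ form a partition of $A$. The formula
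$$h(x)_{E(\alpha)}=x_{E(\alpha)}+\varphi_\alpha(x_{A(\alpha)}),\qquad\alpha<\tau,$$
defines a triangular map, hence a homeomorphism $h$ of $D^A$, and
\begin{equation}\label{avoid}
h(x)_{E(\alpha)}\neq0\quad\text{for all }x\in P\text{ and }\alpha<\tau.
\end{equation}

Now split the family $\{E(\alpha):\alpha<\tau\}$ into $\tau$ countably infinite subfamilies and take their unions. This partitions $A$ into countably infinite blocks $B(\xi)$, $\xi<\tau$. By \eqref{avoid}, the projection $h(P)_{B(\xi)}$ lies in a non-empty proper clopen subset $W_\xi$ of the Cantor set $D^{B(\xi)}$: take $W_\xi=\{y:y_{E(\alpha)}\neq0\}$ for any one $E(\alpha)\subset B(\xi)$. Applying (b) to $W_\xi$ and to its complement, we get a homeomorphism
$$g_\xi:D^{B(\xi)}\to\mathfrak C\times D\quad\text{with}\quad g_\xi(W_\xi)=\mathfrak C\times\{0\}.$$
The product of the $g_\xi$ is a homeomorphism $g:D^A\to\mathfrak C^\tau\times D^\tau$ sending $h(P)$ into $\mathfrak C^\tau\times\{0\}$. Identify $\mathfrak C^\tau$ with $D^\tau$ and put $u=g\circ h$.
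\end{proof}

\section{Extending homeomorphisms}

\begin{proof}[Proof of Theorem \ref{cube}]
By Proposition \ref{face}, there are homeomorphisms $u,v:D^\tau\to D^\tau\times D^\tau$ with $u(P)=P'\times\{0\}$ and $v(K)=\{0\}\times K'$, where $P',K'\subset D^\tau$ are closed. Then $vfu^{-1}(x,0)=(0,f'(x))$ for a homeomorphism $f':P'\to K'$. By (a), $f'$ and its inverse extend to maps $p,q:D^\tau\to D^\tau$, respectively. The shears
$$s(x,y)=(x,\,y+p(x)),\qquad t(x,y)=(x+q(y),\,y)$$
are involutions of $D^\tau\times D^\tau$, hence homeomorphisms. For $x\in P'$ we have
$$ts(x,0)=t(x,f'(x))=(x+x,f'(x))=(0,f'(x)).$$
Therefore $v^{-1}tsu$ is an autohomeomorphism of $D^\tau$ extending $f$.
\end{proof}

This completes the proof of the results stated in the introduction. The rest of the paper concerns the generalization \cite[Theorem 4.1]{sv}. A set $P\subset D^A$ is {\em $\lambda$-negligible} if it contains no non-empty intersection of fewer than $\lambda$ open sets. Its {\em $\lambda$-interior} $P^{(\lambda)}$ is the union of those subsets of $P$ that are intersections of at most $\lambda$ open subsets of $D^A$.

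\begin{thm}\label{lambda}
Let $\lambda\leq\tau$, and let $P=P^{(\lambda)}$ and $K=K^{(\lambda)}$ be closed $\lambda$-negligible subsets of $D^\tau$. Then every homeomorphism $f:P\to K$ extends to an autohomeomorphism of $D^\tau$.
\end{thm}

The reduction to $\lambda$ coordinates is the same as in \cite{sv}. It rests on two known lemmas, whose proofs we include. The first is due to Efimov \cite{ef}.

\begin{lem}\label{efimov}
If $P\subset D^A$ is closed and $P=P^{(\lambda)}$, then $P=P_B\times D^{A\setminus B}$ for some $B\subset A$ with $|B|\leq\lambda$.
\end{lem}
\begin{proof}
For $x\in P$ choose $L(x)\subset A$ with $|L(x)|\leq\lambda$ such that every point agreeing with $x$ on $L(x)$ belongs to $P$. Start with $B(0)=\varnothing$. Given $B(n)$ of cardinality $\leq\lambda$, choose $Q(n)\subset P$ of cardinality $\leq\lambda$ whose projection is dense in $P_{B(n)}$, and let $B(n+1)=B(n)\cup\bigcup_{x\in Q(n)}L(x)$. Put $B=\bigcup_nB(n)$ and $Q=\bigcup_nQ(n)$. Then $Q_B$ is dense in $P_B$ and $Q_B\times D^{A\setminus B}\subset P$. It remains to take closures.
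\end{proof}

Let $f:P\to K$ be a homeomorphism between closed subsets of $D^A$. Following \cite{sv}, call $S\subset A$ {\em admissible} if, for $x,y\in P$, the equalities $x_S=y_S$ and $f(x)_S=f(y)_S$ are equivalent. In this case $f_S(x_S)=f(x)_S$ defines a bijection $f_S:P_S\to K_S$, which is a homeomorphism by compactness. Clearly, unions of admissible sets are admissible. The second lemma is a case of \cite[Proposition 2.1]{sv}.

\begin{lem}\label{adm}
Every $\alpha\in A$ belongs to a countable admissible set $S(\alpha)$.
\end{lem}
\begin{proof}
By (a), the $\beta$-th coordinates of $f$ and $f^{-1}$ depend only on a finite set $N(\beta)$ of coordinates. The smallest set that contains $\alpha$, and contains $N(\beta)$ along with each of its elements $\beta$, is countable and admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lambda}]
Let $A=\tau$, and assume $P\neq\varnothing$. By Lemma \ref{efimov}, there is $B\subset A$ with $|B|=\lambda$ such that
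$$P=P_B\times D^{A\setminus B}\quad\text{and}\quad K=K_B\times D^{A\setminus B}.$$
Enlarging $B$ to $\bigcup_{\alpha\in B}S(\alpha)$, we may suppose that it is admissible. Since $P$ and $K$ are $\lambda$-negligible, $P_B$ and $K_B$ are negligible in $D^B$. By Theorem \ref{cube}, $f_B$ extends to a homeomorphism $g$ of $D^B$.

We complete $g$ to a triangular map extending $f$. For $\alpha<\tau$ put
$$A(\alpha)=B\cup\bigcup_{\beta<\alpha}S(\beta),\qquad E(\alpha)=S(\alpha)\setminus A(\alpha),\qquad T(\alpha)=S(\alpha)\cap B.$$
The sets $A(\alpha)$ are admissible, and $B,E(0),E(1),\dots$ is a partition of $A$. As $T(\alpha)$ is countable, there is a retraction $r_\alpha$ of $D^{T(\alpha)}$ onto its non-empty closed subset $P_{T(\alpha)}$, see \cite[Proposition 2.8]{ke}. For each $z\in D^B$ pick a point $z^\alpha\in P_B$ whose projection to $D^{T(\alpha)}$ is $r_\alpha(z_{T(\alpha)})$, taking $z^\alpha=z$ when $z\in P_B$. This choice need not be continuous. For $(z,y)\in D^B\times D^{A\setminus B}$ define
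$$F(z,y)_B=g(z),\qquad F(z,y)_{E(\alpha)}=f(z^\alpha,y)_{E(\alpha)}.$$
Then $F$ extends $f$. It is continuous, because $F(z,y)_{E(\alpha)}$ is the projection to $D^{E(\alpha)}$ of
$$f_{S(\alpha)}\bigl(r_\alpha(z_{T(\alpha)}),\,y_{S(\alpha)\setminus B}\bigr).$$

Finally, $F$ is triangular. On the first block $B$ it acts by the bijection $g$. For the block $E(\alpha)$, fix $(z,y)_{A(\alpha)}$. This fixes the point $w=(z^\alpha,y)_{A(\alpha)}$ of $P_{A(\alpha)}$. The bijection
$$f_{A(\alpha+1)}:P_{A(\alpha)}\times D^{E(\alpha)}\to K_{A(\alpha)}\times D^{E(\alpha)}$$
covers the bijection $f_{A(\alpha)}$, so it carries $\{w\}\times D^{E(\alpha)}$ onto $\{f_{A(\alpha)}(w)\}\times D^{E(\alpha)}$. Hence $y_{E(\alpha)}\mapsto F(z,y)_{E(\alpha)}$ is a well-defined bijection of $D^{E(\alpha)}$. By Lemma \ref{tri}, $F$ is a homeomorphism.
\end{proof}

\end{document}
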